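\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\F{\mathbb F}\def\K{\mathbb K}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\Ft{\F^\times}\def\Kt{\K^\times}
\def\q{/\!\!/}\def\te{\otimes}\def\tr{\unlhd}
\def\Aut{\operatorname{Aut}}\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}\def\Ind{\operatorname{Ind}}
\def\Irr{\operatorname{Irr}}\def\IBr{\operatorname{IBr}}
\def\Alp{\operatorname{Alp}}\def\Br{\operatorname{Br}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}
\def\sgn{\operatorname{sgn}}\def\ad{\operatorname{ad}}
\def\N{\mathrm N}\def\C{\mathrm C}

\title[Bijections compatible with all normal subgroups]{Alperin and McKay bijections compatible with all normal subgroups.}
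\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabanes showed that Sp\"ath's cohomological condition yields an isomorphism of character triples above a given normal subgroup. We prove that these isomorphisms can be iterated through any finite group, with an outcome that is independent of the normal series used, up to conjugation and induction. We deduce that, for odd primes, McKay bijections can be chosen for all finite groups at once so as to respect every normal subgroup, every quotient and the Clifford correspondence. This is impossible for the prime $2$. For Alperin's weights the same is true at every prime, under the usual inductive condition on simple subquotients. These weight bijections can also be made multiplicative if and only if the prime is $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime. The reductions to simple groups of McKay's conjecture [IMN] and of Alperin's weight conjecture [Al], [NT] have one step in common, which Cabanes isolated in [C]~2.5. It concerns a normal subgroup $X=[X,X]\mathrm Z(X)$ of $G$ with $\mathrm Z(X)\leq\mathrm Z(G)$. If a character of $X$ and a character of a subgroup of $X$ have matching stabilizers and satisfy Sp\"ath's cohomological condition, then the associated character triples are isomorphic.

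Much has been built on this step. The inductive condition for weights now includes blocks [S1], [S2] and Galois automorphisms [FFZ]. The inductive conditions pass from simple groups to arbitrary finite groups [Ro], [MRR], [FFZ]. The inductive McKay condition is a theorem [CS], and a proof of the numerical blockwise weight conjecture is given in the preprint [O]. In the reduction theorems, the bijection for $G$ is built by descending through a chosen normal subgroup. They do not say how it is related to the bijections for the other normal subgroups of $G$, or for its quotients.

Our main result (Theorem~\ref{Main}) extends [C]~2.5 to arbitrary normal subgroups, over any algebraically closed field, and adds a Jordan-H\"older property: the order in which normal subgroups are treated does not matter. It has two applications.

For $p$ odd we obtain, with no hypothesis, a single family of bijections
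$$\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P)),$$
indexed by all finite groups $G$ with a Sylow $p$-subgroup $P$ (Theorem~\ref{McK}). It preserves the relation of lying over for \emph{all} normal subgroups simultaneously. It commutes with isomorphisms, inflation and the Clifford correspondence, and it gives central isomorphisms of character triples. For every $p$ we obtain a family of bijections between Brauer characters and weights with the same properties, and with blocks (Theorem~\ref{AW}). Here we keep the hypothesis of [C] and [MRR] on simple subquotients, which we do not prove. It is necessary for the theorem to hold for all finite groups, being a special case of the conclusion.

The last section shows that these results are sharp. The McKay statement is false for $p=2$. The remaining natural requirement on weights, compatibility with Gallagher products, can be met for $p=2$ and for no odd prime.

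For $p$-solvable groups, Puig [P2] attached weights to simple modules by means of what he calls a polarization, a choice of splittings whose existence goes back to Dade and to [P1]. We borrow this idea; see also [Tu] for McKay bijections in solvable groups. What we need in addition is a polarization that behaves well along normal subgroups. It is constructed in Theorem~\ref{Pol}.

\section{Notation and preliminaries.}

\noindent{\bf 1.1. Twisted groups.}
Let $\F$ be an algebraically closed field. An \emph{$\Ft$-group} is a group $G$ containing $\Ft$ as a central subgroup of finite index, and $|G|$ denotes this index. Isomorphisms are the identity on $\Ft$. Subgroups contain $\Ft$, except for the finite $p$-subgroups of 1.3. Modules are finite dimensional, and $c\in\Ft$ acts as the scalar $c$. A finite group $G$ is identified with $\Ft\times G$.

The twisted group algebra is denoted by $\F[G]$. For $z\in\F[G]$, we write $z_U$ for its action on a module $U$, and $z|_H$ for the part of $z$ supported on a subgroup $H$. An isomorphism $(a,t)\colon(G,U)\to(G_1,U_1)$ consists of an isomorphism $a\colon G\to G_1$ and a linear bijection $t\colon U\to U_1$ with $tg_Ut^{-1}=a(g)_{U_1}$ for all $g$. A subscript on a group denotes a stabilizer, modules being taken up to isomorphism.

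\medskip

\noindent{\bf 1.2. Clifford theory.}
Let $X\tr G$ and let $\theta$ be a simple $X$-module. Consider the pairs $(g,t)$ with $g\in G_\theta$ and $(\ad_g,t)$ an automorphism of $(X,\theta)$. Modulo the pairs $(x,x_\theta)$, $x\in X$, they form an $\Ft$-group $G\q\theta$ with quotient $G_\theta/X$. If $V$ is a $G$-module, then $G\q\theta$ acts on $V\q\theta:=\Hom_X(\theta,V)$. This gives a bijection from the simple $G$-modules over $\theta$ to the simple $G\q\theta$-modules. Its inverse is $W\mapsto\Ind_{G_\theta}^G(\theta\te W)$, where $g$ acts by $t\te(g,t)_W$.

If $M\leq X$ is normal in $G$ and $U$ is a simple $M$-module under $\theta$, then
$$G\q\theta\cong(G\q U)\q(\theta\q U)\quad\text{and}\quad V\q\theta\cong(V\q U)\q(\theta\q U).\leqno{(*)}$$
Indeed, an element of $G\q\theta$ is represented by some $(g,t)$ with $g\in G_U$. Then $t$ acts on the isotypic component $U\te(\theta\q U)$ as $t_1\te t_2$, and we send $(g,t)$ to $((g,t_1),t_2)$.

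Assume $G_\theta=XT$, and let $\eta$ be a $T$-stable simple module of $H=X\cap T$. An \emph{isomorphism of triples} is an isomorphism $G\q\theta\cong T\q\eta$ above $G_\theta/X\cong T/H$. It amounts to a pair of projective representations with the same cocycle. It is \emph{central} if $\C_G(X)\leq T$ and $(g,1)$ is sent to $(g,1)$ for all $g\in\C_G(X)$. An element $z\in\F[G_\theta]$ commuting with $X$ acts on all $\theta\te W$ as $1\te z^\theta$, for a unique $z^\theta\in\F[G\q\theta]$. We speak of a \emph{block isomorphism} when moreover $z^\theta$ is always sent to $(z|_T)^\eta$. For finite groups these are the relations $\geq_c$ and $\geq_b$ of [S2], [FFZ]~\S2.

If $\theta=\Ind_H^X\eta$, inducing the maps $t$ gives a block isomorphism. Indeed, $\theta\te W=\Ind_T^{G_\theta}(\eta\te W)$, and the component of $z$ from $\eta\te W$ to itself is the action of $z|_T$.

\medskip

\noindent{\bf 1.3. Endo-permutation modules.} (See [D], [Th].)
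Here and in 1.4, $\F=\overline\F_p$. A $p$-subgroup of $G/\Ft$ lifts to a unique finite $p$-subgroup of $G$. For a $p$-group $R$ acting on a module or algebra $S$, let $\Br_R\colon S^R\to S(R)$ be the Brauer quotient map.

An $R$-module $V$ is called \emph{capped} if $\End(V)$ is a permutation module and $\End(V)(R)\neq0$. Then $\End(V)(R)$ is a matrix algebra. Two capped modules $V,V'$ have the same class in the Dade group $D(R)$ when $\Hom(V,V')$ is a permutation module. If $\eta$ is a simple $H$-module and $\End(\eta)$ is a $p$-permutation module, then $\End(\eta)(R)\neq0$ exactly when $R$ lies in a vertex of $\eta$.

\medskip

\noindent{\bf 1.4. Weights.}
A \emph{weight} of $G$ is a pair $(R,\psi)$, where $R$ is a $p$-subgroup and $\psi$ is a simple projective $\N_G(R)/R$-module. The set of conjugacy classes of weights is $\Alp(G)$.

We recall the Dade-Glauberman-Nagao correspondence (see [NT]~\S4). Let $Q\leq Y$ be normal in $T$, with $Q$ a $p$-group. If $U$ is a $T$-stable simple projective $Y/Q$-module, then $\End(U)$ is a summand of $\F[Y/Q]$, hence a $p$-permutation $T$-module. Moreover:

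\smallskip
(D1) Each $p$-subgroup of $T/Y$ is the image of a $p$-subgroup $R\geq Q$ such that $\End(U)(R)\neq0$. This $R$ is unique up to $Y$-conjugacy, and $R\cap Y=Q$.

(D2) Fix a $p$-subgroup $R$ with $R\cap Y=Q$. There is a bijection $U\mapsto U\langle R\rangle$ from the $R$-stable simple projective $Y/Q$-modules with $\End(U)(R)\neq0$ to the simple projective $\N_Y(R)/Q$-modules. Here $U\langle R\rangle$ is the simple $\End(U)(R)$-module, with $y$ acting by $\Br_R(y_U)$.
\smallskip

Let $X\tr G$. As in [BS], a weight $(R,\psi)$ of $G$ \emph{covers} a weight $(Q,U)$ of $X$ if $Q=R\cap X$, the module $U\langle R\rangle$ is defined (for $Y=\N_X(Q)$), and $\psi$ lies over it. By (D2) and Clifford's theorem, the weights covered by $(R,\psi)$ form a single $\N_G(R)$-orbit. The same word is used for conjugacy classes.

\section{Iterated isomorphisms of triples.}

In this section $\F$ has any characteristic. An $\Ft$-group $S$ is called \emph{simple} if $S/\Ft$ is non-abelian simple.

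\begin{defi}\label{Datum}
A \emph{local datum} consists of the following.

(i) For each simple $S$ and simple $S$-module $U$, an $S$-conjugacy class of pairs $(Y,U^*)$, where $Y\leq S$ and $U^*$ is a simple $Y$-module with $\N_S(Y)_{U^*}=Y$. These classes are preserved by isomorphisms of pairs $(S,U)$.

(ii) For each isomorphism $(a,t)\colon(S,U)\to(S_1,U_1)$ carrying such a pair $(Y,U^*)$ to $(Y_1,U_1^*)$, an isomorphism $(a|_Y,\tau(a,t))\colon(Y,U^*)\to(Y_1,U_1^*)$. The map $\tau$ respects composition, and $\tau(\ad_y,y_U)=y_{U^*}$ for $y\in Y$.
\end{defi}

\begin{rema}\label{DatumRk}
This is a restatement of the usual inductive conditions. By transport of structure, it is enough to define $\tau$ on the automorphisms of one quadruple $(S,U,Y,U^*)$ in each isomorphism class. A simple $\Ft$-group comes from a universal covering group $\widehat S$ and a linear character of its center, and isomorphisms come from $\Aut(\widehat S)$. Suppose that projective representations $\mathcal P,\mathcal Q$ give a central isomorphism between the triples of $U$ and $U^*$ in $\widehat S\rtimes\Aut(\widehat S)_U$. Then one may put $\tau(\ad_g,c\,\mathcal P(g))=c\,\mathcal Q(g)$ for $c\in\Ft$; centrality makes this well defined.

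The \emph{trivial choice} $(Y,U^*)=(S,U)$, $\tau(a,t)=t$, is always available. We use it wherever no other choice is specified.
\end{rema}

Fix a local datum. A \emph{layer} of $G$ is a normal subgroup $M$ such that $M/\Ft$ is a direct product of an abelian group and non-abelian simple groups. So $M$ is a central product $AS_1\cdots S_n$, with $A/\Ft$ abelian and each $S_i$ simple. For a simple $M$-module $U=U_A\te U_1\te\dots\te U_n$, choose pairs $(Y_i,U_i^*)$ in the prescribed classes and put
$$Y=AY_1\cdots Y_n,\qquad U^*=U_A\te U_1^*\te\dots\te U_n^*,\qquad T=G_{U,Y,U^*}.$$
Then $G_U=MT$ and $M\cap T=Y$.

An element $g\in T$ permutes the quadruples $(S_i,U_i,Y_i,U_i^*)$. By Schur's lemma, an associated map $t$ is $t_A\te t_1\te\dots\te t_n$ followed by the permutation of the factors, where $t_i$ maps $U_i$ to the module of ${}^gS_i$. Replacing each $t_i$ with $\tau(\ad_g,t_i)$ defines a central isomorphism of triples
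$$G\q U\cong T\q U^*.\leqno{(**)}$$
This is the isomorphism of [C]~2.4 and 2.5. It allows us to \emph{lift} a pair $(H',\eta')$, where $H'\leq G\q U$ and $\eta'$ is a simple $H'$-module, to the pair $(H,U^*\te\eta')$, where $H$ is the preimage of $H'$ in $T$.

\begin{defi}
Let $V$ be a simple $G$-module. The \emph{reductions} of $(G,V)$ are defined by induction on $|G|$. If $|G|=1$, the only one is $(G,V)$. Otherwise they are the lifts of the reductions of $(G\q U,V\q U)$, for all layers $M\neq\Ft$, all simple $M$-modules $U$ under $V$ and all choices of $(Y,U^*)$.
\end{defi}

\begin{theo}\label{Main}
Let $G$ be an $\Ft$-group.

{\rm(i)} Any two reductions of a pair $(G,V)$ are joined by a chain of reductions of $(G,V)$ in which, of two consecutive terms, one is conjugate to the other or induced from the other.

{\rm(ii)} Let $X\tr G$ and let $\theta$ be a simple $X$-module. There exist a subgroup $T$ with $G_\theta=XT$, a $T$-stable reduction $(X\cap T,\eta)$ of $(X,\theta)$ and a central isomorphism of triples $G\q\theta\cong T\q\eta$ with the following property. Let $X\leq J\leq G$, let $V$ be a simple $J$-module over $\theta$, and let $(H',\eta')$ be a reduction of $(J\q\theta,V\q\theta)$. If $H$ is the preimage of $H'$ in $T$, then $(H,\eta\te\eta')$ is a reduction of $(J,V)$.
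\end{theo}

\noindent{\it Proof of Theorem~\ref{Main}.}
(i) We use induction on $|G|$. For a given first layer, the choices of $(U,Y,U^*)$ are $G$-conjugate, and lifting respects conjugation and induction. So reductions with the same first layer are joined.

Next let $M_1<M=AS_1\cdots S_n$ be non-trivial layers. After renumbering, $M_1=BS_1\cdots S_m$ with $B=M_1\cap A$. Choose $U$, $Y$, $U^*$ for $M$, and a simple $B$-module $U_B$ under $U_A$. Put $W=U_B\te U_1\te\dots\te U_m$. Then $M\q W$ is a layer of $G\q W$. It is the central product of $A\q U_B$ and $S_{m+1},\dots,S_n$, and
$$U\q W=(U_A\q U_B)\te U_{m+1}\te\dots\te U_n.$$
Perform a first step with $W$ and a second one with $U\q W$, using the pairs $(Y_i,U_i^*)$ already chosen. By $(*)$ we arrive at $(G\q U,V\q U)$.

Let $(H',\eta')$ be a reduction of this last pair, and let $(H,U^*\te\eta')$ be its lift in one step. Its lift in two steps has group $H_{U_B}$ and module
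$$U_B\te(U_A\q U_B)\te U_1^*\te\dots\te U_n^*\te\eta'.$$
In both lifts, an element $g\in H_{U_B}$ acts through the same maps $t_A$, $\tau(\ad_g,t_i)$ and $(g,t)_{\eta'}$. So the displayed module is the $U_B$-isotypic component of $U^*\te\eta'$. Since $B\tr H$, it induces $U^*\te\eta'$. Thus reductions starting with $M_1$ are joined to those starting with $M$.

Finally, let $M,M'$ be any non-trivial layers. Choose $M_1\leq M$ and $M_1'\leq M'$ which are minimal normal in $G$ modulo $\Ft$. Then $M_1M_1'$ is a layer, and the previous case applies along $M\geq M_1\leq M_1M_1'\geq M_1'\leq M'$.

(ii) We use induction on $|X|$, the case $|X|=1$ being clear. Take a layer $M\neq\Ft$ of $G$ inside $X$, and a simple $M$-module $U$ under $\theta$. The induction hypothesis for $X\q U\tr G\q U$ and $\theta\q U$ gives $T_0$ and $\eta_0$. Let $T$ be the preimage of $T_0$ under $(**)$, and put $\eta=U^*\te\eta_0$. Then $(X\cap T,\eta)$ is a $T$-stable reduction of $(X,\theta)$, and $G_\theta=XG_{\theta,U}=XT$. Using $(*)$ twice we get
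$$G\q\theta\cong(G\q U)\q(\theta\q U)\cong T_0\q\eta_0\cong T\q\eta.$$
This is central, since $(g,1)$ centralizes $X\q U$ when $g$ centralizes $X$. By induction, $\eta_0\te\eta'$ gives a reduction of $(J\q U,V\q U)$. As $M$ is also a layer of $J$, its lift $(H,\eta\te\eta')$ is a reduction of $(J,V)$.
\qed

\section{Polarizations.}

Let $\F=\overline\F_p$. For a capped module $V$ of a $p$-group $R$, let $\Aut(R,V)$ be the group of automorphisms $(a,t)$ of $(R,V)$. For $Q\tr R$, we identify $\End(V)(Q)(R/Q)$ with $\End(V)(R)$.

\begin{theo}\label{Pol}
There are homomorphisms $s_R\colon\Aut(R,V)\to\End(V)(R)^\times$, defined for all such $(R,V)$ and invariant under isomorphisms, with the following properties.

{\rm(P1)} $s_R(1,t)=\Br_R(t)$.

{\rm(P2)} If an idempotent $i\in\End(V)^R$ commutes with $t$ and $iV$ is capped, then $s_R(a,t|_{iV})=\Br_R(i)\,s_R(a,t)$.

{\rm(P3)} If $Q\tr R$ is $a$-stable and acts trivially on $V$, then $s_R(a,t)=s_{R/Q}(a,t)$.

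{\rm(P4)} If $Q\tr R$ is $a$-stable and $a$ acts trivially on $R/Q$, then $s_Q(a,t)$ is fixed by $R$ and $s_R(a,t)=\Br_{R/Q}(s_Q(a,t))$.

For $p=2$ one may also require

{\rm(P5)} $s_R(a,t\te t')=s_R(a,t)\te s_R(a,t')$.
\end{theo}

Since $\End(V)^R$ is spanned by its units, (P1) implies that $s_R(a,t)$ induces the same automorphism of $\End(V)(R)$ as $t$.

We use the following known facts. Let $C(R)$ be the group of integer valued functions on the conjugacy classes of subgroups of $R$. It has the basis $(\delta_Q)$, where $\delta_Q(L)$ is $1$ if $L$ is subconjugate to $Q$ and $0$ otherwise. Let $\Psi\colon C(R)\to D(R)$ send $\delta_R$ to $0$, and $\delta_Q$ to the class of the kernel of $\F[R/Q]\to\F$ when $Q<R$.

\smallskip
(F1) $\Psi$ is onto if $p$ is odd, and its image contains $2D(R)$ if $p=2$ ([B2]).

(F2) The kernel $B(R)$ of $\Psi$ has as a basis the distinct functions $L\mapsto\dim W^L$, where $W$ is an irreducible real representation of $R$ ([BY], [tD]~III.5).

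(F3) A map of permutation $\F R$-modules is split injective, resp. split surjective, if all its Brauer quotients are injective, resp. surjective ([B1]~\S6).
\smallskip

The complexes below are Rickard's endo-split resolutions [Ri]. Their description by elements of $C(R)$ appears in Miller's work [Mi].

\medskip

\noindent{\it Proof of Theorem~\ref{Pol}.}
Let $f\in C(R)$. A \emph{resolution of type $f$} is a bounded complex $C$ of permutation $\F R$-modules such that each $C(Q)$ has its homology $HC(Q)$ concentrated in degree $f(Q)$. Let $C,C'$ have the same type, with homology $V,V'$. All Brauer quotients of $\Hom(C,C')$ have their homology in degree $0$. Applying (F3) at both ends repeatedly, we see that this complex is the sum of $\Hom(V,V')$ and a contractible complex. This has two consequences. First, each $R$-map $V\to V'$ lifts to a chain map, unique up to homotopy. Secondly,
$$\Hom(V,V')(Q)=\Hom(HC(Q),HC'(Q)),$$
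with $\Br_Q(H\phi)$ corresponding to $H(\phi(Q))$ for every $Q$-equivariant chain map $\phi$.

Every capped $V$ of class $\Psi(f)$ has a resolution of type $f$. Indeed, tensor products of the complexes $\F[R/Q]\to\F$, of their duals and of shifts of $\F$ give a resolution $C_f$ of type $f$, whose homology $V_f$ has class $\Psi(f)$. Then $C_f\te\Hom(V_f,V)$ has type $f$, and $V$ is a summand of its homology. The corresponding idempotent lifts to the homotopy category, where it splits.

Let $C$ be such a resolution of $V$, and let $(a,t)\in\Aut(R,V)$ with $a$ fixing $f$. The twist of $C$ by $a$ again has type $f$, so $t$ lifts to a chain map $\phi\colon C\to C$ with $\phi u=a(u)\phi$ for $u\in R$. Put
$$s_R^f(a,t)=H(\phi(R))\in\End(V)(R).$$
By uniqueness of lifts, this is multiplicative and independent of $C$. It satisfies (P1)--(P5), where $f$ is inflated in (P3), restricted in (P4), and types are added in (P5). For (P2), (P3) and (P5), take summands, inflations and tensor products of resolutions. For (P4), note that $\phi(Q)$ is an $R/Q$-equivariant endomorphism of the resolution $C(Q)$, with Brauer quotient $\phi(R)$.

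Taking $V=\F$, we get for each $b\in B(R)$ a linear character $\omega_b(a)=s_R^b(a,1)$ of $\Aut(R)_b$. Its values lie in $\F_p^\times$, because the construction can then be made over $\F_p$. It is trivial if $b$ is constant. By (P5), on common stabilizers,
$$\omega_{b+b'}=\omega_b\,\omega_{b'}\quad\text{and}\quad s_R^{f+b}=\omega_b\,s_R^f.$$
By (F2), $B(R)$ is a permutation lattice for $\Aut(R)$, so its first cohomology vanishes on all subgroups. Hence each class $d$ in the image of $\Psi$ has a preimage fixed by $\Aut(R)_d$.

Let $p=2$. Then all $\omega_b$ are trivial, so the maps $s_R^f$ define $s_R$ for all classes in the image of $\Psi$. For arbitrary $V$, (F1) shows that $s_R(a,t\te t)$ is defined. By the Skolem-Noether theorem and the uniqueness of square roots in $\F$, it equals $v\te v$ for a unique $v\in\End(V)(R)^\times$. Put $s_R(a,t)=v$. All the required properties follow from this uniqueness.

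For odd $p$ we need to correct $s_R^f$.

\begin{lemm}\label{Kappa}
Let $p$ be odd. There are characters $\kappa_f\colon\Aut(R)_f\to\F_p^\times$, for $f\in C(R)$, compatible with isomorphisms and inflation, such that

{\rm(i)} $\kappa_{f+b}=\omega_b\,\kappa_f$ on $\Aut(R)_{f,b}$ for all $b\in B(R)$;

{\rm(ii)} $\kappa_f(a)=\kappa_{f|_Q}(a)$ whenever $a$ stabilizes $Q\tr R$ and is trivial on $R/Q$.
\end{lemm}

Granting this, put $s_R(a,t)=\kappa_f(a)^{-1}s_R^f(a,t)$, where $f$ is any $a$-fixed preimage of the class $d$ of $V$. By (i), this does not depend on $f$. Choosing $f$ fixed by $\Aut(R)_d$ shows that $s_R$ is a homomorphism. Properties (P1)--(P4) follow from those of $s_R^f$ and $\kappa_f$.
\qed

\medskip

\noindent{\it Proof of Lemma~\ref{Kappa}.}
Let $E(R)$ be the set of sums of the Galois orbits of non-trivial irreducible complex characters of $R$. The field of values of such a character $\rho$ contains the $p$-th roots of unity, so its degree is $(p-1)p^k$ for some $k$. If $e\in E(R)$ contains $\rho$, the function
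$$b_e(L)=\tfrac2{p-1}\langle e|_L,1\rangle=2p^k\dim\rho^L$$
lies in $B(R)$. Put $\Lambda=\Z[1/p]$. We identify $\Lambda E(R)$ with $\Lambda\te B(R)$ modulo constants by $e\mapsto b_e$. Since $p$-th powers are the identity on $\F_p^\times$, the character $\omega_x$ makes sense for $x\in\Lambda E(R)$. Let $x|_Q$ denote the restriction of $x$ as a class function, with the trivial constituent omitted. By (P4) for the maps $s^b$,
$$\omega_x(a)=\omega_{x|_Q}(a)\quad\text{if $a$ is trivial on $R/Q$.}\leqno{(1)}$$

For $f\in C(R)$, define $\varphi_f(u)=pf(\langle u\rangle)-f(\langle u^p\rangle)$. This class function is integer valued and depends only on $\langle u\rangle$. Hence $\varphi_f$ is the sum of a constant and an element $x(f)\in\Lambda E(R)$. The mean of $\varphi_f$ on a cyclic subgroup $L$ is $(p-1)f(L)$, and these means determine $\varphi_f$. So $x(b_e)=2e$. The map $f\mapsto x(f)$ is additive and commutes with restriction and inflation.

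Write $x(f)=\epsilon+2n$, where $n\in\Lambda E(R)$ and $\epsilon$ has coefficients $0$ or $1$. Let $\sgn_\epsilon(a)$ be the sign of $a$ on the support of $\epsilon$. We define $\kappa_f$ by two conditions. Its part of odd order is the square root of the part of odd order of $\omega_{x(f)}$. Its $2$-part is the $2$-part of $\sgn_\epsilon\omega_n$. Compatibility with isomorphisms and inflation is clear. So is (i), since adding $b$ to $f$ adds $2b$ to $x(f)$.

In (ii) we may assume that $|R:Q|=p$ and that $a$ has prime power order. If this order is odd, (1) suffices. So let $a$ be a $2$-element. For an $a$-fixed $x=\epsilon+2n$, put $h(x)=\sgn_\epsilon(a)\omega_n(a)$. We must show that $h(x)=h(x|_Q)$.

Let $O$ be an $a$-orbit of length $m$ in $E(Q)$, identified with its sum, and let $\rho$ be an irreducible constituent of $O$. Then $\rho^{a^m}=\rho^\gamma$ for a Galois automorphism $\gamma\colon\zeta\mapsto\zeta^c$ of the $|R|$-th roots of unity, of $2$-power order $j$. We take $c>0$. Note that $j$ is also the order of $c$ modulo $p$. We claim that
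$$\omega_O(a)\text{ has order }j.\leqno{(2)}$$
Let $W$ afford $\rho+\rho^a+\dots+\rho^{a^{m-1}}$, and let $S^W$ be its one-point compactification. The reduced cellular complex of $S^W$ is a resolution of $\F$, and its type is $O$ up to a power of $p$. Since $\rho$ is monomial, raising its coordinates to the power $c$ gives an equivariant map $S^\rho\to S^{\rho^\gamma}$. Together with complex linear isomorphisms on the other summands, this gives a map $S^W\to S^W$ twisted by $a^{\pm1}$. It is the identity on the $Q$-fixed points and has degree $c^{\rho(1)}\equiv c$ modulo $p$. Thus $\omega_O(a)=c^{\pm1}$, which proves (2).

The function $h$ is multiplicative on elements with disjoint supports. The members of $E(R/Q)$ contribute $1$, by (1) and because $a$ fixes them. So we may assume that $x$ is supported above one orbit $O$ as above. The group $\Gamma$ of Galois automorphisms fixing $\rho$ is a $p$-group. There are three cases.

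\emph{Case 1: $\rho$ is not $R$-stable.} There is a single orbit $O_0$ above $O$. The actions of $a$ and $R/Q$ on $E(Q)$ commute and have coprime orders. So $O_0$ has length $m$, and $O_0|_Q$ is the sum of the $1$ or $p$ distinct $R$-conjugates of $O$. As $R=Q\C_R(a)$, these conjugates all give the same values of $\sgn$ and $\omega$. These values are unchanged by $p$-th powers, and (1) gives the result.

In the other cases $\rho$ has $p$ extensions to $R$. The $2$-element $g=a^m\gamma^{-1}$ fixes one of them, say $\tilde\rho$. It sends $\tilde\rho\lambda$ to $\tilde\rho\lambda^{1/c}$ for $\lambda\in\Irr(R/Q)$.

\emph{Case 2: $\rho$ is $R$-stable and $j=1$.} Each orbit above $O$ has length $m$ and restricts to $O$ or to $pO$. All values of $\omega$ involved are $1$, by (1) and (2). The signs agree because $p$ is odd.

\emph{Case 3: $\rho$ is $R$-stable and $j>1$.} Now $\tilde\rho$ is the only extension fixed by $g$. So it is fixed by $\Gamma$, and then so are all the extensions. Therefore they lie in $p$ distinct members of $E(R)$. Above $O$ there is one orbit $O_0$ of length $m$, with $O_0|_Q=O$. The other orbits $O_i$ have even length $jm$ and $O_i|_Q=jO$, so that $\omega_{O_i}(a)=1$. Write $x=y_0O_0+\sum_{i>0}y_iO_i$ and $y=\sum_{i>0}y_i$. By (1) and (2),
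$$h(x)=(-1)^y\,h(y_0O)=\omega_O(a)^{jy/2}\,h(y_0O)=h((y_0+jy)O)=h(x|_Q).$$
\qed

\section{Weights.}

We keep $\F=\overline\F_p$. A non-abelian simple group satisfies the \emph{inductive Alperin weight condition} if its universal covering group $\widehat S$ has an $\Aut(\widehat S)$-equivariant bijection $\IBr(\widehat S)\to\Alp(\widehat S)$ giving central isomorphisms of triples in $\widehat S\rtimes\Aut(\widehat S)$. The \emph{blockwise} condition asks for block isomorphisms (see [C]~3.1, [S2], [MRR]). For known cases see for instance [NT], [S1], [FLZ], [Z].

Let $\mathcal K$ be the class of finite groups whose non-abelian simple subquotients all satisfy the inductive Alperin weight condition. It is closed under subquotients.

\begin{theo}\label{AW}
There are bijections $\Omega_G\colon\IBr(G)\to\Alp(G)$, for $G\in\mathcal K$, such that the following hold for all $X\tr G$, all $\chi\in\IBr(G)$ and all $\theta\in\IBr(X)$.

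{\rm(a)} They commute with isomorphisms and with multiplication by linear characters.

{\rm(b)} $\chi$ lies over $\theta$ if and only if $\Omega_G(\chi)$ covers $\Omega_X(\theta)$.

{\rm(c)} If $X\leq\ker\chi$ and $\Omega_{G/X}(\chi)=(\bar R,\bar\psi)$, then $\Omega_G(\chi)=(R,\psi)$, where $R$ is a Sylow $p$-subgroup of the preimage of $\bar R$ and $\psi$ is inflated from $\bar\psi$.

{\rm(d)} If $\xi\in\IBr(G_\theta\mid\theta)$ and $\Omega_{G_\theta}(\xi)=(R,\psi)$, then $\Omega_G(\xi^G)=(R,\psi^{\N_G(R)})$.

{\rm(e)} If $G$ is normal in a finite group $A$ and $\Omega_G(\chi)=(R,\psi)$, then the triples $(A_\chi,G,\chi)$ and $(\N_A(R)_\psi,\N_G(R),\psi)$ are centrally isomorphic.

If $\mathcal K$ is defined by the blockwise condition instead, then {\rm(e)} holds with block isomorphisms.
\end{theo}

We work with $\Ft$-groups whose quotient is in $\mathcal K$. By Remark~\ref{DatumRk}, the hypothesis gives a local datum with $Y=\N_S(Q)$, where $(Q,U^*)$ is the weight attached to $U$. We may assume that the trivial character goes to the weight $(P,1)$, with $P$ a Sylow subgroup, and that the isomorphism of triples is then the obvious one. Indeed, both are stable under all automorphisms and their triples are block isomorphic. So we can exchange two values of the bijection and compose the isomorphisms involved. In the blockwise case, $Q=1$ exactly when $U$ is projective, and we then make the trivial choice.

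Weights of a central product are products of weights. So, for a layer $M$, the map $U\mapsto(\mathrm O_p(Y),U^*)$ is an equivariant bijection from the simple $M$-modules to $\Alp(M)$. By 1.4 and induction, $\End(\eta)$ is a $p$-permutation $H$-module for every reduction $(H,\eta)$. In Theorem~\ref{Main}(ii), it is even a $p$-permutation $T$-module.

For the induction we need a weaker form of polarization.

\begin{defi}
A \emph{splitting} for $G$ is a family of homomorphisms $(g,t)\mapsto s(g,t)\in\End(V)(R)^\times$. Here $R\leq G$ is a $p$-subgroup, $V$ is a capped $R$-module, $g\in\N_G(R)$ and $(\ad_g,t)\in\Aut(R,V)$. The family is invariant under $G$-conjugation and module isomorphisms, satisfies (P2), has $s(g,1)=1$ for $V=\F$, and satisfies

(S) If $Q\tr R$ acts trivially on a capped module $V'$, $g$ centralizes $R/Q$ and $t'\in\Aut_R(V')$, then $s(g,t\te t')=s(g,t)\te\Br_R(t')$.
\end{defi}

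The maps of Theorem~\ref{Pol} give a splitting for every $G$. Indeed, (P1) and (P2) give $s_Q(\ad_g,t\te t')=s_Q(\ad_g,t)\te t'$, and (S) follows from (P4).

Given a splitting, let $V[R]$ be the simple $\End(V)(R)$-module. If $V$ is a module for a subgroup of $\N_G(R)$ containing $R$, then so is $V[R]$, with $g$ acting by $s(g,g_V)$. The next lemma is the local step of [NT], made explicit.

\begin{lemm}\label{Local}
Let $s$ be a splitting for $G$, let $X\tr G$, and let $(Q,U)$ be a weight of $X$. Put $Y=\N_X(Q)$, $T=\N_G(Q)_U$ and $T'=T\q U$. For a $p$-subgroup $R'$ of $T'$, let $R$ be given by {\rm(D1)}.

{\rm(i)} The map $(R',\psi')\mapsto\bigl(R,\Ind_{\N_T(R)}^{\N_G(R)}(U[R]\te\psi')\bigr)$, with $g$ acting by $s(g,t)\te(g,t)_{\psi'}$, is a bijection from $\Alp(T')$ to the set of classes in $\Alp(G)$ that cover the class of $(Q,U)$.

{\rm(ii)} There is a splitting $s'$ for $T'$ such that $s(g,t\te t')=s(g,t)\te s'((g,t),t')$ on $U\te V'$, for every capped $R'$-module $V'$.
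\end{lemm}

\noindent{\it Proof of Lemma~\ref{Local}.}
(i) By (D1) and the Frattini argument, $\N_T(R)/\N_Y(R)=\N_{T'}(R')/\Ft$. By (S) with $V=\F$, the $\N_Y(R)$-module $U[R]$ is $U\langle R\rangle$. By (D2), its stabilizer in $\N_G(R)$ is $\N_T(R)$. So 1.2 shows that the formula lists the simple $\N_G(R)$-modules over $U\langle R\rangle$, each once, as $\psi'$ runs over the simple $\N_{T'}(R')$-modules. Since $U\langle R\rangle$ is projective for $\N_Y(R)/Q$, such a module is projective modulo $R$ if and only if $\psi'$ is projective modulo $R'$. Finally, by 1.4, two weights covering $(Q,U)$ are $G$-conjugate only if they are $T$-conjugate. By (D1), the $T$-classes of the groups $R$ correspond to the $T'$-classes of the groups $R'$.

(ii) The elements $s(g,t\te t')$ and $s(g,t)\te1$ induce the same automorphism of the matrix algebra $\End(U)(R)\te1$. So the formula defines a homomorphism $s'$. For $y\in\N_Y(R)$, property (S) gives $s'((y,y_U),1)=1$. Hence $s'$ depends only on the class of $(g,t)$ in $T'$. Invariance under $Y$-conjugation makes it independent of the choice of $R$. Each axiom for $s'$ follows from the same axiom for $s$ on cancelling the factor $s(g,t)$. For (S), one replaces a normal subgroup of $R'$ with its preimage in $R$.
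\qed

\medskip

For a reduction $(H,\eta)$ of $(G,V)$ and a vertex $R$ of $\eta$, put
$$\pi_s(H,\eta)=\bigl(R,\ \Ind_{\N_H(R)}^{\N_G(R)}\eta[R]\bigr).$$

\begin{prop}\label{Bij}
For every splitting $s$, the pair $\pi_s(H,\eta)$ is a weight. Its class depends only on $V$, and this defines a bijection from the simple $G$-modules to $\Alp(G)$.
\end{prop}

\noindent{\it Proof of Proposition~\ref{Bij}.}
We use induction on $|G|$, for all splittings at once. Let $(H,U^*\te\eta')$ be the lift of $(H',\eta')$ through a layer $M$. Apply Lemma~\ref{Local} to the weight $(Q,U^*)$ of $M$, so that $T'\cong G\q U$.

Let $R'$ be a vertex of $\eta'$, and let $R$ be given by (D1). On permutation modules, Brauer quotients commute with tensor products. So $\End(\eta)(R)\neq0$. Moreover, any $p$-subgroup with this property meets $Y$ inside $Q$ and maps into a conjugate of $R'$. Hence $R$ is a vertex of $\eta$. By Lemma~\ref{Local}(ii), $\eta[R]=U^*[R]\te\eta'[R']$, where the last factor is formed with $s'$. By transitivity of induction, $\pi_s(H,\eta)$ is the image of $\pi_{s'}(H',\eta')$ under the map of Lemma~\ref{Local}(i). So it is a weight.

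Suppose that a reduction $(H,\eta)$ is induced from a reduction $(H_1,\eta_1)$. Then $\eta_1$ is a summand of $\eta|_{H_1}$, and the two modules have a common vertex $R$. By (P2), $\eta_1[R]$ is a summand of the restriction of $\eta[R]$. Frobenius reciprocity gives a non-zero map $\Ind_{\N_{H_1}(R)}^{\N_H(R)}\eta_1[R]\to\eta[R]$. Both sides induce to simple $\N_G(R)$-modules, which are therefore isomorphic. By Theorem~\ref{Main}(i), the class of $\pi_s(H,\eta)$ depends only on $V$.

To prove bijectivity, fix $M$. By induction and Lemma~\ref{Local}(i), the simple modules over $U$ correspond to the classes covering $(Q,U^*)$. Now let $U$ run over representatives of the $G$-orbits.
\qed

\medskip

\noindent{\it Proof of Theorem~\ref{AW}.}
Let $\Omega_G$ be the bijection of Proposition~\ref{Bij} for the splitting given by Theorem~\ref{Pol}.

(a) The construction is invariant under isomorphisms of $\Ft$-groups. A linear character $\lambda$ defines the automorphism $(c,g)\mapsto(c\lambda(g),g)$ of $\Ft\times G$.

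(b) Let $\chi$ lie over $\theta$. By Theorem~\ref{Main}(ii), it has a reduction $(H,\eta)$ with $\eta=\eta_0\te\eta'$, where $(H_0,\eta_0)$ is a reduction of $(X,\theta)$ and $H_0=H\cap X$. Let $R$ be a vertex of $\eta$ and $Q=R\cap X$. For a $p$-subgroup $L\leq H_0$ we have $\End(\eta)(L)=\End(\eta_0)(L)\te\End(\eta')$. So $Q$ is a vertex of $\eta_0$.

Extend $\eta_0$ to $H_0R$ in the unique way. Then $\eta_0$ and $\eta'$ are capped $R$-modules, and $Q$ is trivial on $\eta'$. Put $\zeta=\eta_0[Q]$, a module for $\N_{H_0}(Q)R$. Let $\varphi$ be the module it induces to $\N_X(Q)R$. The restriction of $\varphi$ to $\N_X(Q)$ represents $\Omega_X(\theta)$. Now $\zeta$ is a summand of the restriction of $\varphi$, and $\End(\zeta)(R)=\End(\eta_0)(R)\neq0$. So $\varphi\langle R\rangle$ is defined. Its restriction to $\N_{H_0}(R)$ has a summand on which $x$ acts by $\Br_R(x_\zeta)$.

Since $\N_{H_0}(R)$ centralizes $R/Q$, property (P4) shows that this summand is $\eta_0[R]$. By (S), the restriction of $\eta[R]$ to $\N_{H_0}(R)$ is a multiple of $\eta_0[R]$. Hence $\Ind_{\N_{H_0}(R)}^{\N_X(R)}\eta[R]$ maps onto $\varphi\langle R\rangle$. By Mackey's formula, this induced module is a summand of the restriction of $\Ind_{\N_H(R)}^{\N_G(R)}\eta[R]$. So $\Omega_G(\chi)$ covers $\Omega_X(\theta)$.

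The converse follows, because a class of weights of $G$ covers a single $G$-orbit and $\Omega_X$ is an equivariant bijection.

(c) Apply Theorem~\ref{Main}(ii) with $\theta=1$. By our normalization, $\eta=1$, the isomorphism of triples is the obvious one, and $T$ is obtained by taking successive normalizers of Sylow subgroups of layers. So $T\geq\N_G(Q)$ for every Sylow subgroup $Q$ of $X\cap T$, and $Q$ is a Sylow subgroup of $X$. Lift a reduction $(H',\eta')$ of $(G/X,\chi)$ with vertex $\bar R$. A Sylow subgroup $R$ of the preimage of $\bar R$ in $T$ is a vertex of the lift, and $\N_G(R)\leq T$. So $\N_H(R)$ is the full preimage of $\N_{H'}(\bar R)$ in $\N_G(R)$. We conclude by (P3).

(d) Theorem~\ref{Main}(ii) gives a common reduction of $(G_\theta,\xi)$ and $(G,\xi^G)$.

(e) Apply Theorem~\ref{Main}(ii) to $G\tr A$, and let $R$ be a vertex of $\eta$. Then $T=(G\cap T)\N_T(R)$. By equivariance, $\N_A(R)_\psi=\N_G(R)\N_T(R)$. We obtain central isomorphisms
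$$A\q\chi\ \cong\ T\q\eta\ \cong\ \N_T(R)\q\eta[R]\ \cong\ \N_A(R)\q\psi.$$
The second one is $(g,t)\mapsto(g,s(g,t))$, and the third comes from induction.

It remains to treat blocks. Since $z\mapsto z|_H$ is transitive, it is enough to see that each of these three maps, taken from the larger group to the smaller, is a block isomorphism. The third is one by 1.2. For the second, $z|_{\N_T(R)}-z|_{\C_T(R)}$ is a combination of sums over non-trivial $R$-orbits, so it kills $\eta[R]\te W$. The element $z|_{\C_T(R)}$ acts there by $\Br_R(z_{\eta\te W})=1\te z^\eta$, as required.

The first map is composed of inductions and of maps obtained from $(**)$ by means of $(*)$. As $z^{U\te\theta'}=(z^U)^{\theta'}$ for a simple module $U\te\theta'$, it is enough to consider $(**)$. Let $g\in G_{U,Y,U^*}$, with corresponding maps $t$ on $U$ and $t^*$ on $U^*$. Let $z\in\F[M]$ satisfy $zx={}^gx\,z$ for all $x\in M$. We must show that the scalars $t^{-1}z_U$ and $(t^*)^{-1}(z|_Y)_{U^*}$ are equal.

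The space of these elements $z$ is a tensor product over the orbits of $g$ on the factors of $M$. So we may consider one orbit. There is nothing to prove for the abelian factor, or for factors with $U_i$ projective. An orbit of length one is covered by the hypothesis. On a longer orbit, containing $S_i$ say, the action $m\mapsto{}^gx\,mx^{-1}$ of $S_i/\Ft$ on $M/\Ft$ is free. So $t^{-1}z_U$ is a relative trace from $\Ft$ to $S_i$. By Higman's criterion it is zero, as $U_i$ is not projective. The same applies to $Y_i$ and $U_i^*$, which is not projective because $Q_i\neq1$. Both scalars thus vanish.
\qed

\section{Characters of degree prime to $p$.}

Let $p$ be odd, and let $\K=\overline\Q_p$, with residue field $\F$. The elements of finite order of a $\Kt$-group $G$ form a subgroup. Its quotient by the roots of unity of $p$-power order is an $\Ft$-group $G^\circ$. A $G$-module $V$ has a reduction $V^\circ$ modulo $p$. If $U$ is a $T$-stable module of a normal subgroup of $T$ and $U^\circ$ is simple, then $U$ has a unique stable lattice up to scalars, and $(T\q U)^\circ=T^\circ\q U^\circ$.

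An \emph{M-weight} of $G$ is a triple $(P,\lambda,\mu)$. Here $P/\Kt$ is a Sylow $p$-subgroup of $G/\Kt$, $\lambda$ is a $P$-module of dimension one, and $\mu$ is a simple $\N_G(P)_\lambda^\circ$-module. We also write $P$ for the corresponding Sylow subgroup of $G^\circ$. As $\N_G(P)_\lambda/\ker\lambda$ has order prime to $p$, the module $\mu$ has a unique lift $\hat\mu$ on which $P$ acts by $\lambda$. Inducing $\hat\mu$ identifies the conjugacy classes of M-weights with $\Irr_{p'}(\N_G(P))$.

Let $X\tr G$ and $Q=P\cap X$. We say that $(P,\lambda,\mu)$ \emph{covers} a $P$-stable M-weight $(Q,\lambda_0,\mu_0)$ of $X$ if $\lambda|_Q=\lambda_0$ and $\mu$ lies over $\mu_0\langle P\rangle$. A $P$-stable $\varphi\in\Irr_{p'}(\N_X(Q))$ is represented by such a $P$-stable triple, unique up to $\N_X(P)$-conjugacy. Its \emph{relative Glauberman correspondent} is the character of $\N_X(P)$ represented by $(Q,\lambda_0,\mu_0\langle P\rangle)$. It lies under the character given by $(P,\lambda,\mu)$ exactly when the one class covers the other.

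\begin{theo}\label{McK}
Let $p$ be odd. There are bijections $\Omega_G\colon\Irr_{p'}(G)\to\Irr_{p'}(\N_G(P))$, for all finite groups $G$ with a Sylow $p$-subgroup $P$, such that the following hold for all $X\tr G$, all $\chi\in\Irr_{p'}(G)$ and all $P$-stable $\theta\in\Irr_{p'}(X)$.

{\rm(a)} They commute with isomorphisms and with multiplication by linear characters.

{\rm(b)} $\chi$ lies over $\theta$ if and only if $\Omega_G(\chi)$ lies over the relative Glauberman correspondent of $\Omega_X(\theta)$.

{\rm(c)} They commute with inflation from $G/X$ to $G$.

{\rm(d)} $\Omega_G(\xi^G)=\Omega_{G_\theta}(\xi)^{\N_G(P)}$ for all $\xi\in\Irr_{p'}(G_\theta\mid\theta)$.

{\rm(e)} If $G$ is normal in a finite group $A$, then the triples $(A_\chi,G,\chi)$ and $(\N_A(P)_\chi,\N_G(P),\Omega_G(\chi))$ are centrally isomorphic.
\end{theo}

\noindent{\it Proof of Theorem~\ref{McK}.}
By [CS] and [Ro], every finite group has an automorphism-equivariant McKay bijection giving central isomorphisms of triples. We use this only for the covering groups of simple groups, normalized at the trivial character as in \S4. If $U$ has $p'$-degree and corresponds to $(Q,\lambda_0,\mu_0)$, put $Y=\N_S(Q)_{\lambda_0}$ and $U^*=\hat\mu_0$. By 1.2 and Remark~\ref{DatumRk}, this gives a local datum over $\K$. For any layer, it yields an equivariant bijection from the simple modules of $p'$-degree to the classes of M-weights.

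Let $(H,\eta)$ be a reduction of a simple module of $p'$-degree. The index $|G:H|$ and the degree of $\eta$ are prime to $p$. Each tensor factor $U^*$ of $\eta$ comes from a group $Y/\ker\lambda_0$ of $p'$-order. Hence $\eta^\circ$ is simple and, as in 1.4, the endomorphisms of its lattice form a permutation lattice for a Sylow subgroup $P$ of $H$. Let $\lambda_\eta$ be the unique $P$-module of dimension one such that $\lambda_\eta^{-1}\eta|_P$ has trivial determinant. Given a splitting $s$ for $G^\circ$, put
$$\pi_s(H,\eta)=\bigl(P,\ \lambda_\eta,\ \Ind_{\N_H(P)^\circ}^{\N_G(P)_{\lambda_\eta}^\circ}\eta^\circ[P]\bigr).$$
Two points are needed to carry the proof of Proposition~\ref{Bij} over to this map.

The first is the analogue of Lemma~\ref{Local}(i). Let $(Q,\lambda_0,\mu_0)$ be an M-weight of $X\tr G$ whose stabilizer $T$ contains $P$. Put $Y=X\cap T$ and $T'=T\q\hat\mu_0$. The projective action of $P/Q$ on $\hat\mu_0$ lifts to a unique representation $u\mapsto t_u$ with trivial determinant. The map $u\mapsto(u,t_u)$ identifies $P/\ker\lambda_0$ with a Sylow subgroup $P'$ of $T'$. So the $P'$-modules $\lambda'$ of dimension one correspond, $\N_T(P)$-equivariantly, to the extensions $\lambda$ of $\lambda_0$ to $P$. Under this correspondence $\lambda_{\eta'}$ goes to $\lambda_{\hat\mu_0\te\eta'}$.

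The map $y\mapsto\lambda^y\lambda^{-1}$ is a homomorphism from the $p'$-group $\N_Y(P)/Q$ to $\Hom(P/Q,\Kt)$, so it is trivial. Thus $\N_X(P)_\lambda=\N_Y(P)$. The stabilizer of $\mu_0\langle P\rangle$ in $\N_G(P)_\lambda$ is $\N_T(P)_\lambda$, and its image in $T'$ is $\N_{T'}(P')_{\lambda'}$. By (D2) and 1.2, the map
$$(P',\lambda',\mu')\mapsto\bigl(P,\ \lambda,\ \Ind(\mu_0[P]\te\mu')\bigr)$$
is therefore a bijection from the classes of M-weights of $T'$ to the classes covering $(Q,\lambda_0,\mu_0)$. When $X$ is a layer, it sends $\pi_{s'}(H',\eta')$ to $\pi_s(H,\hat\mu_0\te\eta')$, where $s'$ is given by Lemma~\ref{Local}(ii) for $Y^\circ\tr T^\circ$.

The second point is that $\lambda_\eta=\lambda_{\eta_1}$ when a reduction $\eta$ is induced from a reduction $\eta_1$. On $P$, the lattice $\Hom(\eta_1,\eta)$ is a summand of $\End(\eta)$, so it is a permutation lattice. Its determinant is trivial because $p$ is odd. This gives the equality.

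The proof of Proposition~\ref{Bij} now applies, with $U$ running over the orbits of $p'$-length of simple modules of $p'$-degree. It gives the bijections $\Omega_G$. In Theorem~\ref{Main}(ii), the module $\lambda_{\eta\te\eta'}$ restricts to $\lambda_\eta$. So (a)--(d) are proved as in Theorem~\ref{AW}, with $R=P$, and with $\N_G(P)_\lambda$ and $\N_X(Q)_{\lambda_0}$ in place of $\N_G(R)$ and $\N_X(Q)$.

In (e), only the middle isomorphism changes. Let $\hat\eta$ be the lift of $\eta^\circ[P]$ on which $P$ acts by $\lambda_\eta$. For an operator $t$ of finite order in dimension $d$ prime to $p$, let $\delta(t)$ be the root of unity of $p$-power order whose $d$-th power is the $p$-part of $\det t$. Take $(g,t)$ with $g\in\N_T(P)$ and $t$ of finite order. There is a unique $t^*$ of finite order associated with $g$ on $\hat\eta$ that reduces to $s(g,t^\circ)$ and has $\delta(t^*)=\delta(t)$. By uniqueness, $(g,t)\mapsto(g,t^*)$ is multiplicative, respects scalars, sends $(h,h_\eta)$ to $(h,h_{\hat\eta})$, and fixes $(g,1)$ for $g\in\C_A(G)$. It therefore defines the required central isomorphism.
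\qed

\begin{coro}
Let $p$ be odd, and let $G$ be a profinite group with Sylow pro-$p$ subgroup $P$. There is an $\Aut(G)_P$-equivariant bijection between the continuous irreducible characters of $p'$-degree of $G$ and those of $\N_G(P)$ which restricts to a McKay bijection for $G/X$, for every open normal subgroup $X$.
\end{coro}

\noindent{\it Proof.}
By the Frattini argument, $\N_G(P)$ maps onto each $\N_{G/X}(PX/X)$. By (a) and (c), we can take the union of the bijections $\Omega_{G/X}$.
\qed

\section{Two obstructions.}

An isomorphism of triples commutes with multiplication by characters of the quotient group. It is therefore natural to ask for the following further property of the weight bijections.

\smallskip
(M) Let $X\tr G$, let $\chi_1\in\IBr(G)$ be irreducible on $X$, and let $\chi_2\in\IBr(G)$ be trivial on $X$. If $\Omega_G(\chi_i)=(P,\psi_i)$ for $i=1,2$, with $P$ a Sylow subgroup, then $\Omega_G(\chi_1\chi_2)=(P,\psi_1\psi_2)$.
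\smallskip

In the examples, $E$ is an extraspecial group of order $r^3$ and odd prime exponent $r$. Its center is $Z$, and $\nu$ is a faithful character of $Z$. The group $\GL_2(r)$ acts on $E$, by the determinant on $Z$. Let $\theta\in\Irr(E\mid\nu)$, of degree $r$. An extension $\chi$ of $\theta$ satisfies $|\chi(g)|^2=|\C_{E/Z}(g)|$ for the elements $g\in\SL_2(r)$ in its domain.

\begin{prop}\label{Mult}
For $p=2$, the bijections of Theorem~\ref{AW} can be chosen to satisfy {\rm(M)}. For $p$ odd, no family of bijections satisfies {\rm(a)--(d)} and {\rm(M)}, even for solvable groups.
\end{prop}

\noindent{\it Proof of Proposition~\ref{Mult}.}
Let $p=2$, and use a polarization with (P5). Apply Theorem~\ref{Main}(ii) to $\chi_1|_X$. The extension $\chi_1$ identifies the Clifford quotient with $\Ft\times G/X$, and so determines an extension $\tilde\eta$ of $\eta$ to $T$. A reduction $(H',\eta')$ of $\beta\in\IBr(G/X)$ gives a reduction $(H,\tilde\eta\te\eta')$ of $\chi_1\beta$. The case $\beta=1$ allows us to assume that $P\leq T$ and that $\tilde\eta|_P$ is capped. If $\Omega_G(\beta)=(P,\psi_\beta)$, then (P3) and (P5) give
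$$\Omega_G(\chi_1\beta)=\bigl(P,\ \psi_\beta\cdot\Ind_{\N_T(P)}^{\N_G(P)}\tilde\eta[P]\bigr).$$
Taking $\beta=1$ and $\beta=\chi_2$ yields (M).

Let $p$ be odd, and assume that such a family exists. Choose a prime $r$ with $r\equiv-1$ modulo $p$ and $r\equiv1$ modulo $4$. Then $\SL_2(r)$ has a subgroup $D=P\rtimes\langle x\rangle$, where $|P|=p$, $x$ inverts $P$, and $x^2=-1$. The character $\theta$ has a unique extension to $E\rtimes\SL_2(r)$. Let $\chi$ be the Brauer character it defines on $ED$.

All irreducible Brauer characters of $ED$ over $\theta$ have degree $r$, and $\N_{ED}(P)=Z\times D$. By (a), (c) and (d), each character $\xi$ of $E$ or of $E\langle x^2\rangle$ over $\nu$ has weight $(1,\xi)$. Indeed, its Clifford correspondent over a normal subgroup of order $r^2$ is linear. So (b) gives $\Omega(\chi)=(P,\nu\lambda)$ for a linear character $\lambda$ of $D/P$.

The involution $x^2$ has trace $\pm1$. It has determinant $1$, because $\SL_2(r)$ is perfect. So its eigenvalues $1$ and $-1$ have multiplicities $(r+1)/2$ and $(r-1)/2$. Only the second is prime to $p$. By (b) for $E\langle x^2\rangle$ and the definition of the Glauberman correspondence,
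$$\lambda(x^2)=-1.$$

A scalar of order $4$ in $\GL_2(r)$ centralizes $\SL_2(r)$ and inverts $Z$. It thus sends $\chi$ to $\bar\chi$, and (a) gives $\Omega(\bar\chi)=(P,\bar\nu\lambda)$. Let $G=(E\times E)\rtimes D$. Inflate $\chi$ and $\bar\chi$ along the two projections onto $ED$, to get $\chi_1$ and $\chi_2$. By (c) and (M),
$$\Omega_G(\chi_1\chi_2)=(P,(\nu\times\bar\nu)\lambda^2).$$

On the other hand, $\chi_1\chi_2$ is afforded by $\End(V)$, where $V$ affords $\chi$. Let $L\tr G$ be generated by $Z\times Z$ and the diagonal copy of $E$. The $r^2$ lines spanned by the operators $e_V$, $e\in E$, afford distinct characters of $L$. The line of the identity has stabilizer $LD$, and $D$ acts trivially on it. By (a), (c) and (d), $\Omega_G(\chi_1\chi_2)=(P,\nu\times\bar\nu)$. So $\lambda^2=1$, which contradicts $\lambda(x^2)=-1$.
\qed

\begin{prop}\label{Two}
For $p=2$, no family of McKay bijections satisfies {\rm(a)--(d)} of Theorem~\ref{McK}, even for solvable groups.
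\end{prop}

\noindent{\it Proof of Proposition~\ref{Two}.}
Take $r=3$ and the quaternion subgroup $Q_8\leq\SL_2(3)$. Extend $\theta$ to $EQ_8$. The restriction of this extension to $Q_8$ has absolute value $1$ off the identity. So it is the sum of a linear character and the character of degree $2$, and its value at the central involution is $-1$.

Let $P=\langle u\rangle\leq Q_8$ have order $4$. Put $G=EP$ and $X=E\langle u^2\rangle$, and let $\chi$ be the restriction of our extension to $G$. We have $\N_G(P)=Z\times P$. Since $Q_8$ fixes $\chi$ and contains an element inverting $u$, property (a) gives $\Omega_G(\chi)(u^2)=1$.

Let $L\leq E$ have order $9$. Then $L\tr X$, and $\chi|_X$ has a linear Clifford correspondent $\mu$ on $L\langle u^2\rangle$. The element $u^2$ fixes only one coset of this subgroup, so $\mu(u^2)=\chi(u^2)=-1$. By (a), (c) and (d), $\Omega_X(\chi|_X)$ is the restriction of $\mu$ to $Z\times\langle u^2\rangle$. This group is also $\N_X(P)$, and the relative Glauberman correspondence is the identity on its characters. So (b) gives $\Omega_G(\chi)(u^2)=-1$, a contradiction.
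\qed

\section*{References.}

[Al] J.L. Alperin, Weights for finite groups, {\sl Proc. Sympos. Pure Math.} {\bf 47} I (1987), 369--379.

[B1] S. Bouc, R\'esolutions de foncteurs de Mackey, {\sl Proc. Sympos. Pure Math.} {\bf 63} (1998), 31--83.

[B2] S. Bouc, The Dade group of a $p$-group, {\sl Invent. Math.} {\bf 164} (2006), 189--231.

[BS] J. Brough and B. Sp\"ath, A criterion for the inductive Alperin weight condition, arXiv:2009.02074.

[BY] S. Bouc and E. Yal\c c\i n, Borel-Smith functions and the Dade group, {\sl J. Algebra} {\bf 311} (2007), 821--839.

[C] M. Cabanes, Two remarks on the reduction of Alperin's weight conjecture, arXiv:1212.1917.

[CS] M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.

[D] E.C. Dade, Endo-permutation modules over $p$-groups, I, II, {\sl Ann. of Math.} {\bf 107} (1978), 459--494; {\bf 108} (1978), 317--346.

[FFZ] Z. Feng, Q. Fu and Y. Zhou, A reduction theorem for the blockwise Navarro Alperin weight conjecture via $\mathcal H$-triples, arXiv:2512.15243.

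[FLZ] Z. Feng, Z. Li and J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, arXiv:2104.02539.

[IMN] I.M. Isaacs, G. Malle and G. Navarro, A reduction theorem for the McKay conjecture, {\sl Invent. Math.} {\bf 170} (2007), 33--101.

[Mi] S.K. Miller, The classification of endotrivial complexes, preprint, 2024.

[MRR] J.M. Mart\'\i nez, N. Rizo and D. Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, arXiv:2311.05536.

[NT] G. Navarro and P.H. Tiep, A reduction theorem for the Alperin weight conjecture, {\sl Invent. Math.} {\bf 184} (2011), 529--565.

[O] OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, {\tt github.com/openai/math}.

[P1] L. Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, {\sl Publ. Math. Univ. Paris VII} {\bf 25} (1986), 199--205.

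[P2] L. Puig, Weight parameterization of simple modules for $p$-solvable groups, preprint, 2010.

[Ri] J. Rickard, Splendid equivalences: derived categories and permutation modules, {\sl Proc. London Math. Soc.} {\bf 72} (1996), 331--358.

[Ro] D. Rossi, The McKay conjecture and central isomorphic character triples, {\sl J. Algebra} {\bf 618} (2023), 42--55.

[S1] B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, {\sl J. Group Theory} {\bf 16} (2013), 159--220.

[S2] B. Sp\"ath, Inductive conditions for counting conjectures via character triples, in {\it Representation Theory -- Current Trends and Perspectives}, Eur. Math. Soc., Z\"urich, 2017.

[tD] T. tom Dieck, {\it Transformation Groups}, de Gruyter, Berlin, 1987.

[Th] J. Th\'evenaz, {\it $G$-Algebras and Modular Representation Theory}, Oxford University Press, Oxford, 1995.

[Tu] A. Turull, Character correspondences in solvable groups, {\sl J. Algebra} {\bf 295} (2006), 157--178.

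[Z] B. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf B$ and type $\mathsf C$, arXiv:2609.24774.

\end{document}
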